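\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\a{\alpha}
\def\g{\gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Contact Loci and Normality of Duals of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G(k,n)$, $3\leq k\leq n-k$, be the Grassmannian in its Pl\"ucker embedding. Holweck proved that its dual variety is normal exactly when $k=3$ and $n\leq 8$. We give a short proof which needs neither the classification of trivectors nor large Hessian determinants. In the three exceptional cases, a count of equations shows that a hyperplane section with an isolated singular point has one node and no other singularity. In all other cases we find a hyperplane section whose singular locus is disconnected.
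\end{abstract}

\maketitle

\section{Introduction}

Singular square matrices form a normal hypersurface, which is projectively dual to the variety of matrices of rank one. Normality is rare among the higher analogues of this example. For tensors with at least three indices, Weyman and Zelevinsky \cite{WZ} showed that the hyperdeterminant defines a normal hypersurface only in format $2\times2\times2$.

Let $X\subset\PP^N$ be a smooth irreducible complex projective variety, with embedded tangent spaces $\tilde T_pX$. The {\em contact locus} of a hyperplane $H$ is
\[\Sigma_H=\{p\in X \mid \tilde T_pX\subset H\},\]
that is, the singular locus of the section $X\cap H$. The {\em dual variety} $X^*$ is the set of those $H$ for which $\Sigma_H\neq\emptyset$. We call $p\in\Sigma_H$ a {\em node} if it is an ordinary double point of $X\cap H$.

This note concerns the Grassmannian $G(k,n)$ of $k$-planes in $V=\CC^n$, embedded in $\PP(\Lambda^kV)$. As $G(k,n)\simeq G(n-k,n)$, we assume $k\leq n-k$. We reprove the main theorem of \cite{Ho}:

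\begin{theo}[Holweck]\label{main}
Let $3\leq k\leq n-k$. Then $G(k,n)^*$ is normal if and only if $(k,n)$ is $(3,6)$, $(3,7)$ or $(3,8)$.
\end{theo}

The proof in \cite{Ho} starts from the theorem of Knop and Menzel \cite{KM} that $G(k,n)^*$ is a hypersurface, and studies the dual of the secant variety. Osculating spaces settle the case $k\geq4$. The case $k=3$, $n\geq9$ is an induction based on three explicit nonsingular matrices of sizes $18$, $21$ and $24$. The cases $n\leq 8$ are read from the classification of trivectors. Sen \cite{Sen} gave a second proof while determining the components of the singular locus of $G(k,n)^*$; it also uses explicit Hessian matrices and orbit representatives. Sen points out that Maeda \cite{Ma} had obtained similar results earlier, without the dimensions. These works contain finer information on the singular locus, which we do not try to recover.

Our proof uses the following standard criterion, proved in $\S\ref{crit}$. Its second part is also used in \cite[\S4]{Ho}, for adjoint varieties.

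\begin{prop}\label{criterion}
Assume that $\Sigma_H$ is a single point for general $H\in X^*$.
\begin{enumerate}
\item If some $\Sigma_H$ is disconnected, then $X^*$ is not normal.
\item If every finite nonempty $\Sigma_H$ consists of one node, then $X^*$ is normal.
\end{enumerate}
\end{prop}

In $\S\ref{dim}$ we check the assumption for Grassmannians, so that \cite{KM} is not needed. Theorem \ref{main} is proved in $\S\ref{grass}$. For $k\geq4$ the argument is a concrete form of the one in \cite{Ho}. The two simplifications concern $k=3$, where the Hessian at a point of contact is given by three skew forms on $\CC^{n-3}$.

For $n\geq9$, the earlier proofs fix two points of contact and then search for a nondegenerate Hessian. We make these choices in the opposite order. We fix any nondegenerate Hessian, and the second point is a $3$-plane isotropic for the three forms, which always exists.

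For $n\leq8$, a second point of contact or a degenerate Hessian again produces a common isotropic subspace. On that subspace the singular locus has fewer equations than unknowns, so the first point of contact is not isolated. This treats $n=6,7,8$ together.

\section{Notations and definitions}

\subsection{Second fundamental form and conormal variety}\label{conormal}
Let $p\in\Sigma_H$. In local coordinates $x$ on $X$ centered at $p$, the equation of $H$ restricts to a function $f=q+(\text{terms of order}\geq3)$. The quadratic form $q$ is the value on $H$ of the second fundamental form; we call it the {\em Hessian}. Write $\ker q=\{x\mid dq(x)=0\}$. The point $p$ is a node if and only if $\ker q=0$.

The {\em conormal variety} $\cC=\{(p,H)\mid p\in\Sigma_H\}$ is a projective bundle over $X$. It is smooth and irreducible of dimension $N-1$. Let $\pi:\cC\to X^*$ be the projection. Its scheme-theoretic fiber over $H$ is $\Sigma_H$, with local equations $f=df=0$, so the tangent space of this fiber at $p$ is $\ker q$. Hence {\em $d\pi$ is injective at $(p,H)$ if and only if $p$ is a node}.

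Besides Schubert calculus on $G(3,6)$, we use three classical theorems.
\begin{itemize}
\item {\em Biduality}, through this consequence: for general $H\in X^*$, the locus $\Sigma_H$ is a linear subspace of $\PP^N$ \cite[Ch.~1, \S1]{GKZ}.
\item {\em Zariski's Main Theorem}: a birational projective morphism from a variety onto a normal variety has connected fibers \cite[III.11.4]{Ha}.
\item {\em Serre's criterion}: a hypersurface in $\PP^N$ is normal if and only if it is regular in codimension one \cite[II.8.23]{Ha}.
\end{itemize}

\subsection{Charts of the Grassmannian}\label{charts}
Let $X=G(k,n)$ and $m=n-k$, with $3\leq k\leq m$. A hyperplane is given by a nonzero form $\omega\in\Lambda^kV^*$, and we write $\Sigma_\omega$ for its contact locus. A $k$-plane $U$ lies in $\Sigma_\omega$ if and only if
\begin{equation}\label{tangent}
\omega(v_1,\dots,v_{k-1},v)=0\quad\text{for all } v_1,\dots,v_{k-1}\in U \text{ and } v\in V.
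\end{equation}

Choose a complement $Q$ of $U$ in $V$ and a basis $u_1,\dots,u_k$ of $U$. The $k$-planes complementary to $Q$ are the graphs of the maps $x\in\Hom(U,Q)$, and they form a chart centered at $U$. We identify $x$ with $(x_1,\dots,x_k)\in Q^k$, where $x_i=x(u_i)$. The lines of $X$ through $U$ meet the chart in the lines $\CC x$ with $x$ of rank one. In this chart $\omega$ becomes
\[f(x)=\omega(u_1+x_1,\dots,u_k+x_k).\]
Changing the basis of $U$ only multiplies $f$, as a function on $\Hom(U,Q)$, by a nonzero constant.

Write $\omega=\sum_j\omega_j$ with $\omega_j\in\Lambda^{k-j}U^*\otimes\Lambda^jQ^*$. The part of $f$ of degree $j$ comes from $\omega_j$. So $U\in\Sigma_\omega$ means $\omega_0=\omega_1=0$, and then the Hessian is
\begin{equation}\label{hess}
q(x)=\sum_{i<j}\a_{ij}(x_i,x_j),\qquad \a_{ij}\in\Lambda^2Q^*.
\end{equation}
The skew forms $\a_{ij}$ are, up to sign, the components of $\omega_2$. In particular they can be prescribed arbitrarily.

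\section{A criterion of normality for $X^*$}\label{crit}

\begin{proof}[Proof of Proposition \ref{criterion}]
The map $\pi$ is generically injective, hence birational, and $X^*$ is a hypersurface. Part (1) is then Zariski's Main Theorem.

For (2), let $B\subset X^*$ be the closed set of those $H$ with $\dim\Sigma_H\geq1$. The fiber of $\pi$ over any $H\in X^*\setminus B$ is one reduced point. As $\pi$ is proper, it is finite over a neighborhood of $H$, and by Nakayama's lemma it is a closed immersion over a smaller one. So $X^*$ is smooth outside $B$.

Now $\pi^{-1}(B)$ is a proper closed subset of $\cC$, so its dimension is at most $N-2$. It maps onto $B$ with fibers of positive dimension, so $\dim B\leq N-3$. Thus $X^*$ is regular in codimension one, and Serre's criterion applies.
\end{proof}

\section{Dimension of $G(k,n)^*$}\label{dim}

The next lemma is known \cite{KM}. We prove it by the usual method of looking for lines in the contact locus (see for instance \cite{Ein}).

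\begin{lemm}\label{generic}
For general $(U,[\omega])\in\cC$, we have $\Sigma_\omega=\{U\}$ and $U$ is a node. In particular $G(k,n)^*$ is a hypersurface.
\end{lemm}

\begin{proof}
We first find a quadric \eqref{hess} whose kernel contains no map of rank one. In a suitable basis of $U$, a given map of rank one is $(y,0,\dots,0)$ with $y\neq0$. It lies in $\ker q$ if and only if $\a_{1j}(y,\cdot)=0$ for $j=2,\dots,k$. These are $(k-1)(m-1)$ independent linear conditions on $q$. Up to scale, the maps of rank one form a variety of dimension $(k-1)+(m-1)$. This number is smaller unless $k=m=3$, so apart from that case a general $q$ will do. For $k=m=3$, view $x$ as a square matrix and take the sum of its principal $2\times2$ minors. This form is nondegenerate, because $dq(x)=0$ reads $x=(\tr x)I$, which forces $x=0$.

Having no map of rank one in $\ker q$ is an open condition on $\cC$, so it holds for general $(U,[\omega])$. Then $\Sigma_\omega$ contains no line through $U$, since the direction of such a line would be a map of rank one in $\ker q$. By biduality $\Sigma_\omega$ is a linear space, so $\Sigma_\omega=\{U\}$. Thus $\pi$ is birational, and $d\pi$ is injective at a general point. By $\S\ref{conormal}$, $U$ is a node.
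\end{proof}

\section{Normality of the duals of Grassmannians}\label{grass}

By Lemma \ref{generic}, Proposition \ref{criterion} applies to $G(k,n)$, and some quadric $q$ of the form \eqref{hess} is nondegenerate. In $\S\ref{k4}$ and $\S\ref{n9}$ we fix such a $q$, and we take the corresponding form with a single component:
\[\omega=\omega_2\in\Lambda^{k-2}U^*\otimes\Lambda^2Q^*.\]
Then $f=q$, so $U$ is the only point of $\Sigma_\omega$ in the chart. {\em Any other point of $\Sigma_\omega$ therefore makes $\Sigma_\omega$ disconnected.} We look for one among the $k$-planes $U'\subset Q$.

\subsection{The varieties $G(k,n)$ with $k\geq4$}\label{k4}
The form $\omega$ vanishes whenever three of its arguments lie in $Q$. Since $k-1\geq3$, every $k$-plane $U'\subset Q$ satisfies \eqref{tangent}. Such planes exist because $m\geq k$. Proposition \ref{criterion}(1) gives:

\begin{coro}\label{c1}
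For $4\leq k\leq n-k$, the variety $G(k,n)^*$ is not normal.
\end{coro}

\subsection{The varieties $G(3,n)$ with $n\geq9$}\label{n9}
For $k=3$, put $\a_i=\omega(u_i,\cdot,\cdot)|_Q$ for $i=1,2,3$. Our form $\omega$ vanishes on $\Lambda^3Q$. By \eqref{tangent}, a $3$-plane $U'\subset Q$ thus lies in $\Sigma_\omega$ exactly when it is isotropic for $\a_1$, $\a_2$ and $\a_3$. The following fact is a special case of a theorem of Buhler, Gupta and Harris \cite{BGH}.

\begin{lemm}\label{isotropic}
Any three skew forms on a complex vector space of dimension at least $6$ have a common isotropic $3$-plane.
\end{lemm}

\begin{proof}
After restricting the forms, we may assume that the dimension is $6$. Let $S$ be the tautological subbundle on $G(3,6)$. The common isotropic $3$-planes are the zeros of a section of the rank $9$ bundle $(\Lambda^2S^*)^{\oplus3}$. It suffices to show that its top Chern class is nonzero.

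Denote Schubert classes by $s_\lambda$. If $a,b,c$ are the Chern roots of $S^*$, then
\[c_3(\Lambda^2S^*)=(a+b)(a+c)(b+c)=s_{2,1}.\]
On $G(3,6)$ the Littlewood--Richardson rule gives $s_{2,1}^2=s_{3,3}+2s_{3,2,1}+s_{2,2,2}$, and $s_{3,2,1}$ is the Schubert class dual to $s_{2,1}$ \cite[\S14.7]{Fu}. So the top Chern class $s_{2,1}^3$ has degree $2$.
\end{proof}

Since $\dim Q=n-3\geq6$, the locus $\Sigma_\omega$ has a second point, and Proposition \ref{criterion}(1) gives:

\begin{coro}\label{c2}
For $n\geq9$, the variety $G(3,n)^*$ is not normal.
\end{coro}

\subsection{The varieties $G(3,6)$, $G(3,7)$ and $G(3,8)$}
Now let $k=3$, let $\omega$ be any nonzero form, and let $U\in\Sigma_\omega$. Put $\a_i=\omega(u_i,\cdot,\cdot)|_Q$ as before, and $\g=\omega|_Q$. For $t\in\{0,1\}$ set
\[f_t(x)=\a_1(x_2,x_3)+\a_2(x_3,x_1)+\a_3(x_1,x_2)+t\,\g(x_1,x_2,x_3),\]
so that $f_0=q$ and $f_1=f$. We call $x$ a {\em singular point} of $f_t$ if $f_t(x)=0$ and $df_t(x)=0$. The singular points of $f_0$ form $\ker q$, and those of $f_1$ are the points of $\Sigma_\omega$ in the chart.

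Let $(i,j,l)$ be a cyclic permutation of $(1,2,3)$. The differential of $f_t$ with respect to $x_l$ is the following linear form in $y\in Q$:
\begin{equation}\label{partial}
\partial_lf_t(x)(y)=\a_i(x_j,y)+\a_j(y,x_i)+t\,\g(x_i,x_j,y).
\end{equation}

\begin{lemm}\label{image}
If $x$ is a singular point of $f_t$, then $E=\langle x_1,x_2,x_3\rangle$ is isotropic for $\a_1$, $\a_2$ and $\a_3$.
\end{lemm}

\begin{proof}
At $y=x_i$, $x_j$ and $x_l$, the right side of \eqref{partial} equals respectively
\[-\a_i(x_i,x_j),\qquad -\a_j(x_i,x_j),\qquad f_t(x)-\a_l(x_i,x_j).\]
These three numbers vanish, and so does $f_t(x)$. Hence all three forms vanish on $(x_i,x_j)$.
\end{proof}

\begin{prop}\label{key}
Let $k=3$ and $n\leq8$. If $U$ is an isolated point of $\Sigma_\omega$, then $\Sigma_\omega=\{U\}$ and $U$ is a node.
\end{prop}

\begin{proof}
Suppose the conclusion fails. If $\Sigma_\omega$ has a second point $U'$, choose $Q$ complementary to both $U$ and $U'$; then $f_1$ has a nonzero singular point. If $U$ is not a node, then $f_0$ has a nonzero singular point. So in both cases some $f_t$ has a singular point $x\neq0$. Its image $E$ is isotropic for the $\a_i$ by Lemma \ref{image}. We show that $0$ is then a non-isolated singular point of $f_1$, which is a contradiction. Recall that $m=\dim Q\leq5$.

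\smallskip
{\em Case $\dim E=1$.} Choose the basis of $U$ so that $x=(x_1,0,0)$. The cubic term and its differential vanish along $\CC x$. Hence $x\in\ker q$, and every point of $\CC x$ is singular for $f_1$.

\smallskip
{\em Case $\dim E=2$.} Choose the basis of $U$ so that $x=(x_1,x_2,0)$. At any point $z=(z_1,z_2,0)$, and for both $s=0$ and $s=1$, we have
\[f_s(z)=\a_3(z_1,z_2),\qquad \partial_1f_s(z)=\a_3(\cdot,z_2),\qquad \partial_2f_s(z)=\a_3(z_1,\cdot).\]
Taking $z=x$ and $s=t$ shows that $\a_3(E,Q)=0$. Therefore $f_1$, $\partial_1f_1$ and $\partial_2f_1$ vanish identically on the $4$-dimensional space $Z=E\times E\times\{0\}$.

For $z\in Z$, the remaining linear form $\partial_3f_1(z)$ vanishes on $E$. This follows from \eqref{partial}, because $E$ is isotropic and $\Lambda^3E=0$. So the singular points of $f_1$ in $Z$ are defined by $\dim Q/E=m-2\leq3$ polynomial equations in $4$ unknowns. The origin is a solution, and it cannot be an isolated one.

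\smallskip
{\em Case $\dim E=3$.} For $z\in\Hom(U,E)$, each of the three linear forms $\partial_lf_0(z)$ vanishes on $E$, again by \eqref{partial} and isotropy. So $\ker q\cap\Hom(U,E)$ is defined by $3(m-3)\leq6$ linear equations in $9$ unknowns, and has dimension at least $3$. The determinant therefore vanishes at some $z\neq0$ in this space. This $z$ is a singular point of $f_0$ of rank $1$ or $2$, and one of the first two cases applies to it.
\end{proof}

By Proposition \ref{key}, every finite nonempty contact locus consists of one node. Proposition \ref{criterion}(2) gives:

\begin{coro}\label{c3}
The varieties $G(3,6)^*$, $G(3,7)^*$ and $G(3,8)^*$ are normal.
\end{coro}

Corollaries \ref{c1}, \ref{c2} and \ref{c3} cover all pairs with $3\leq k\leq n-k$, so Theorem \ref{main} is proved.

\begin{rem}
For $n=6$, Proposition \ref{key} can also be read from the description of the hyperplane sections of $G(3,6)$ in \cite[\S8]{LM}.
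\end{rem}

\begin{thebibliography}{BGH}

\bibitem[BGH]{BGH} J. Buhler, R. Gupta, J. Harris, {\em Isotropic subspaces for skewforms and maximal abelian subgroups of $p$-groups}, J. Algebra 108 (1987), 269--279.

\bibitem[Ein]{Ein} L. Ein, {\em Varieties with small dual varieties, I}, Invent. Math. 86 (1986), 63--74.

\bibitem[Fu]{Fu} W. Fulton, {\em Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem[GKZ]{GKZ} I. M. Gelfand, M. M. Kapranov, A. V. Zelevinsky, {\em Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem[Ha]{Ha} R. Hartshorne, {\em Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[Ho]{Ho} F. Holweck, {\em Singularities of duals of Grassmannians}, J. Algebra 337 (2011), 369--384; arXiv:1206.1038.

\bibitem[KM]{KM} F. Knop, G. Menzel, {\em Duale Variet\"aten von Fahnenvariet\"aten}, Comment. Math. Helv. 62 (1987), 38--61.

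\bibitem[LM]{LM} J. M. Landsberg, L. Manivel, {\em The projective geometry of Freudenthal's magic square}, J. Algebra 239 (2001), 477--512.

\bibitem[Ma]{Ma} T. Maeda, {\em Determinantal equations and singular loci of duals of Grassmannians}, Ryukyu Math. J. 14 (2001), 17--40.

\bibitem[Sen]{Sen} E. Sen, {\em Singularities of the dual varieties associated to exterior representations: 1. Dual Grassmannian}, arXiv:1911.08081.

\bibitem[WZ]{WZ} J. Weyman, A. Zelevinsky, {\em Singularities of hyperdeterminants}, Ann. Inst. Fourier 46 (1996), 591--644.

\end{thebibliography}

\end{document}
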